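\documentclass{article}

\usepackage{amsthm, amssymb, amsmath}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem*{defn}{Definition}

\newcommand{\var}{\operatorname{Var}}
\newcommand{\dist}{\operatorname{dist}}

\title{Small Designs by Interlacing on a Path}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give short proofs of Kane's bounds for designs on path-connected spaces and on spheres, based on a single interlacing lemma. On $S^d$ the argument loses no logarithm: it yields an $n$-design of every size $N\geq (8\pi d(d+1)n)^d$, and so also recovers the optimal order of Bondarenko, Radchenko and Viazovska.
\end{abstract}

\section{Introduction}

Let $\mu$ be a probability measure on a space $X$, and let $W$ be a finite dimensional space of functions on $X$. Points $p_1,\ldots,p_N\in X$, with repetitions allowed, form a \emph{design} of size $N$ if
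\begin{equation}\label{designEq}
\frac1N\sum_{i=1}^N f(p_i)=\int_X f\,d\mu \qquad\text{for all } f\in W.
\end{equation}
The existence of designs on path-connected spaces goes back to Seymour and Zaslavsky \cite{SZ}. Kane \cite{Kane} made it quantitative by showing that every size $N>(M-1)(K+1)$ occurs. Here $M$ is the dimension of $W$ modulo constants, and $K$ measures how lopsided the range of a function of mean zero can be.

When $X=S^d$ and $W$ consists of the polynomials of degree at most $n$, one speaks of spherical $n$-designs. Delsarte, Goethals and Seidel \cite{DGS} showed that these need $\Omega_d(n^d)$ points, and Korevaar and Meyers \cite{KM} conjectured that this order is attained. Kane obtained $O_d(n^d\log(n)^{d-1})$. He rounds weights continuously over a triangulated polytope to get a criterion for a path to carry a design, and verifies it for a graph built by induction on $d$, using Jacobi polynomials and spherical harmonics. Bondarenko, Radchenko and Viazovska \cite{BRV} proved the conjecture. Their proof combines degree theory with a gradient flow, and imports two further theorems: the existence of equal-area partitions with cells of small diameter, and the spherical Marcinkiewicz--Zygmund inequality of \cite{MNW}. Later work on weighted spheres \cite{DF} and on the constant for $S^2$ \cite{XX} builds on that method.

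In this paper we prove Kane's general bound, with its exact constant, and the spherical bound, without the logarithm. The idea is as follows. If $N$ points on a path fail to be a design, there is a natural function $f$ of mean zero whose sum over the points is negative. The points cut the path into $N+1$ pieces, and they can be placed so that this $f$ attains its maximum along the path on \emph{every} piece. Such an $f$ must oscillate a great deal. In general this is ruled out by a dimension count, and on the sphere by Bernstein's inequality.

There are no weights to round, no orthogonal polynomials, no equal-area partitions and no flows, and the one analytic estimate that we need on the sphere is proved here in a paragraph. The only results quoted in these two proofs are Brouwer's fixed point theorem and Bernstein's inequality for trigonometric polynomials in one variable. We do not try to optimize the constant on the sphere or to separate the points.

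Several ingredients are borrowed. Seeking designs along a path, the variation criterion (Proposition \ref{varProp}), and walking twice over each edge of a graph are all from \cite{Kane}. Gilboa and Peled \cite{GP} combined that criterion with Bernstein's inequality on the circle. Brouwer's theorem was applied to spherical designs in \cite{BV}. The fixed point step below is the lemma of Knaster, Kuratowski and Mazurkiewicz on the simplex of partitions of an interval, a device familiar from fair division and interval covering problems (see \cite{Str,AHZ}). Lemma \ref{gradLem} is an estimate of the kind that underlies \cite{MNW}, and Bernstein's inequality for rotation fields is well known (see \cite{Pes}). Curves of length $O_d(n^{d-1})$ that pass close to every point, as ours does, also appear in the study of design curves \cite{Ehl}. What we have not found elsewhere is the interlacing argument for designs, and the observation that a tree on a net satisfies Kane's criterion at the optimal order.

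Section \ref{basicSec} fixes notation and proves the interlacing lemma. Section \ref{pathSec} treats path-connected spaces, and Section \ref{homSec} records the consequence for homogeneous ones. Section \ref{sphereSec} treats the sphere and depends only on Section \ref{basicSec}.

\section{Basic Concepts and Interlacing}\label{basicSec}

\begin{defn}
A \emph{design problem} $(X,\mu,W)$ consists of a topological space $X$, a Borel probability measure $\mu$ on it, and a finite dimensional space $W$ of bounded continuous real functions on $X$. We put $V=\{f-\int f\,d\mu: f\in W\}$ and $M=\dim V$.
\end{defn}

These are the topological design problems of \cite{Kane}. Fix any inner product on $V$, with norm $\|\cdot\|$, and define $E:X\to V$ by
$$
\langle E(x),f\rangle=f(x)\qquad (f\in V).
$$
The coordinates of $E$ in an orthonormal basis are functions in $V$, so $E$ is bounded and continuous. Equation \eqref{designEq} says precisely that $\sum_i E(p_i)=0$.

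A \emph{path} is a continuous map $\gamma:[0,1]\to X$. The main case of the next lemma is $S=[0,1]$ and $L=E\circ\gamma$, in which the $s_i$ are maximum points of $f\circ\gamma$. The extra generality allows a small perturbation in Section \ref{pathSec}.

\begin{lem}\label{interLem}
Let $N\geq1$, and let $\gamma$ be a path whose image contains no design of size $N$. Let $S\subset[0,1]$ be compact and nonempty, and let $L:S\to V$ be continuous. Then there are $f\in V$ and numbers
$$
s_0\leq t_1\leq s_1\leq t_2\leq\cdots\leq t_N\leq s_N
$$
such that $\sum_{i=1}^N f(\gamma(t_i))<0$, and each $s_i$ is a point of $S$ at which $s\mapsto\langle L(s),f\rangle$ attains its maximum.
\end{lem}

\begin{proof}
The sequences $t$ with $0=t_0\leq t_1\leq\cdots\leq t_N\leq t_{N+1}=1$ form a simplex $\Delta$, whose barycentric coordinates are the lengths $\ell_i=t_{i+1}-t_i$ for $0\leq i\leq N$. For $t\in\Delta$ set
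$$
f_t=-\sum_{i=1}^N E(\gamma(t_i)).
$$
By hypothesis $f_t\neq0$, so $\sum_{i=1}^N f_t(\gamma(t_i))=-\|f_t\|^2<0$.

For $0\leq i\leq N$, let $A_i$ be the set of $t\in\Delta$ for which $[t_i,t_{i+1}]$ contains a maximum point of $s\mapsto\langle L(s),f_t\rangle$ on $S$. It remains to find a $t$ lying in all the $A_i$.

Each $A_i$ is closed, by continuity and the compactness of $S$, and contains the vertex $\ell_i=1$. Put $a_i(t)=\dist(t,A_i)$ and $a=\sum_i a_i$. By Brouwer's theorem, the continuous map of $\Delta$ to itself given by
$$
\ell_i\mapsto\frac{\ell_i+a_i}{1+a}
$$
has a fixed point $t$. There $a_i=a\ell_i$ for all $i$. The intervals $[t_i,t_{i+1}]$ of positive length cover $[0,1]$, so one of them contains a maximum point. For this index $a_i=0<\ell_i$. Hence $a=0$, and $t$ lies in every $A_i$.
\end{proof}

\section{Designs on Path Connected Spaces}\label{pathSec}

For a design problem with $M>0$, let
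$$
K=\sup_{f\in V\setminus\{0\}}\frac{\sup f}{|\inf f|}.
$$
This section proves \cite[Theorem 4]{Kane}, whose bound is shown there to be tight.

\begin{thm}\label{pathThm}
If $X$ is path-connected and $M>0$, there is a design of every integer size $N>(M-1)(K+1)$.
\end{thm}

The point is that a nonzero linear functional has at most $M$ maxima on a finite set in general position in $V$. Interlacing then forces all but $M-1$ of the $t_i$ to be maxima themselves.

\begin{proof}
If $M=1$, a function spanning $V$ has mean zero and so vanishes at some point, which we repeat $N$ times. We may therefore assume that $M>1$ and $K<\infty$. The definition of $K$, applied to $-f$, gives $\inf f\geq-K\sup f$ for $f\in V$. Thus $\sup|f|\leq(K+1)\sup f$, and by equivalence of norms there is a $C$ with $\|f\|\leq C\sup f$ on $V$. The hypothesis on $N$ lets us fix $\epsilon>0$ with
\begin{equation}\label{epsEq}
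(N-M+1)(1-3C\epsilon)>(M-1)K.
\end{equation}

Since $E(X)$ is bounded and $X$ is path-connected, there are a path $\gamma$ and a finite set $S\subset[0,1]$ such that every point of $E(X)$ is within $\epsilon$ of $E(\gamma(s))$ for some $s\in S$. For each $s\in S$ in turn, choose $L(s)\in V$ within $\epsilon$ of $E(\gamma(s))$ and outside the affine span of any $M$ or fewer earlier choices. Then no affine hyperplane contains $L(s)$ for more than $M$ values of $s$.

Suppose that there is no design of size $N$. Take $f,s_i,t_i$ from Lemma \ref{interLem}, and scale $f$ so that $\sup f=1$. Then $\|f\|\leq C$ and $f\geq-K$. The maximum of $\langle L(s),f\rangle$ is at least $1-2C\epsilon$, so $f(\gamma(s_i))\geq1-3C\epsilon$ for every $i$.

The $L(s_i)$ lie on one hyperplane, so the nondecreasing sequence $s_0,\ldots,s_N$ takes at most $M$ values. Hence we can select $N-M+1$ indices $i$ with $s_{i-1}=t_i=s_i$. Using $f\geq-K$ for the other $M-1$ indices, we get from \eqref{epsEq}
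$$
\sum_{i=1}^N f(\gamma(t_i))\geq(N-M+1)(1-3C\epsilon)-(M-1)K>0,
$$
a contradiction.
\end{proof}

\section{Designs on Homogeneous Spaces}\label{homSec}

A design problem is \emph{homogeneous} if the homeomorphisms of $X$ that preserve $\mu$ and $W$ act transitively. For completeness we recall how \cite[Theorem 10]{Kane} follows from Theorem \ref{pathThm}. This deduction is Kane's.

\begin{thm}
A path-connected homogeneous design problem with $M>1$ has a design of every integer size $N\geq M(M-1)$.
\end{thm}

\begin{proof}
The point $0=\int E\,d\mu$ is in the convex hull of $E(X)$. By the Fenchel--Bunt theorem (see \cite{Egg}), a point in the convex hull of a connected subset of $\mathbb{R}^M$ is a convex combination of $M$ points of that subset. So write $0=\sum_{i=1}^M w_iE(p_i)$, with largest weight $w_1\geq1/M$. Given $x\in X$, take a symmetry $g$ with $g(p_1)=x$. For $f\in V$ we have $f\circ g\in V$, whence
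$$
0=\sum_i w_if(g(p_i))\geq w_1f(x)+(1-w_1)\inf f.
$$
Thus $K+1\leq1/w_1\leq M$. Theorem \ref{pathThm} now applies unless $w_1=1/M$ and $N=M(M-1)$. In that case the $p_i$ form a design, which we repeat $M-1$ times.
\end{proof}

\section{Designs on the Sphere}\label{sphereSec}

Let $d,n\geq1$, let $\mu$ be the rotation invariant probability measure on $S^d$, and let $W=\mathcal{P}_n$ be the space of restrictions to $S^d$ of polynomials of degree at most $n$. The following contains \cite[Theorem 25]{Kane} and has the optimal order found in \cite{BRV}.

\begin{thm}\label{sphereThm}
There is a spherical $n$-design on $S^d$ of every integer size $N\geq(8\pi d(d+1)n)^d$.
\end{thm}

We will find the design on a path that runs around a tree with edges of length about $1/n$. We first read off Kane's criterion \cite[Proposition 20]{Kane} from the interlacing lemma. It is valid for any design problem. We write $\var$ for total variation on $[0,1]$.

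\begin{prop}\label{varProp}
Let $N\geq 1$, and let $\gamma$ be a path with $\var(f\circ\gamma)\leq2N\max(f\circ\gamma)$ for all $f\in V$. Then the image of $\gamma$ contains a design of size $N$.
\end{prop}

\begin{proof}
If not, apply Lemma \ref{interLem} with $S=[0,1]$ and $L=E\circ\gamma$, and let $m=\max(f\circ\gamma)$. On $[s_{i-1},s_i]$ the function $f\circ\gamma$ goes from $m$ to $f(\gamma(t_i))$ and back to $m$. Therefore
$$
\var(f\circ\gamma)\geq2\sum_{i=1}^N\bigl(m-f(\gamma(t_i))\bigr)>2Nm,
$$
a contradiction.
\end{proof}

Next we need to know that polynomials vary slowly on average. Bernstein's inequality in $L^1$ \cite[Chapter X, Theorem 3.16]{Zyg} states that
\begin{equation}\label{bernEq}
\int_0^{2\pi}|T'(\theta)|\,d\theta\leq n\int_0^{2\pi}|T(\theta)|\,d\theta
\end{equation}
for every trigonometric polynomial $T$ of degree at most $n$. From now on distances are geodesic, $\nabla$ is the gradient on the sphere, and $\|\cdot\|_1$ is the norm of $L^1(\mu)$. Put
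$$
r=\frac1{d(d+1)n},\qquad f^*(x)=\max_{\dist(x,y)\leq r}|\nabla f(y)|.
$$

\begin{lem}\label{gradLem}
Every $f\in\mathcal{P}_n$ satisfies $r\|f^*\|_1\leq\|f\|_1$.
\end{lem}

\begin{proof}
Let $D$ range over the $q=d(d+1)/2$ operators $x_i\partial_j-x_j\partial_i$ with $1\leq i<j\leq d+1$. They preserve $\mathcal{P}_n$, and Lagrange's identity gives $|\nabla f|^2=\sum_D(Df)^2$ on the sphere. If $\rho_\theta$ is the rotation by $\theta$ in the $(x_i,x_j)$-plane, then $\theta\mapsto f(\rho_\theta x)$ is a trigonometric polynomial of degree at most $n$ with derivative $(Df)(\rho_\theta x)$. Applying \eqref{bernEq} and integrating over $x$ gives $\|Df\|_1\leq n\|f\|_1$.

Let $\lambda$ be the least constant such that $\|f^*\|_1\leq\lambda\|f\|_1$ on $\mathcal{P}_n$. It is finite because $\mathcal{P}_n$ is finite dimensional. When $\dist(x,y)\leq r$, the mean value theorem along the arc from $x$ to $y$ gives
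$$
|\nabla f(y)|\leq\sum_D|Df(y)|\leq\sum_D\bigl(|Df(x)|+r\,(Df)^*(x)\bigr).
$$
Maximizing over $y$ and integrating over $x$, we obtain
$$
\|f^*\|_1\leq(1+r\lambda)\sum_D\|Df\|_1\leq qn(1+r\lambda)\|f\|_1.
$$
Hence $\lambda\leq qn(1+r\lambda)$. Since $qnr=1/2$, this says that $r\lambda\leq1$.
\end{proof}

It remains to choose the path.

\begin{proof}[Proof of Theorem \ref{sphereThm}]
Let $\delta=r/4$. Begin with the constant path at a point $y_1$, and suppose that $y_1,\ldots,y_{k-1}$ have been chosen. If some point of the sphere is farther than $\delta$ from this set, then by connectedness some point $y_k$ is at distance exactly $\delta$ from it. Join $y_k$ to a nearest earlier point by an arc $e_k$ of length $\delta$, and splice a round trip along $e_k$ into the path.

The open caps $B_k$ of radius $\delta/2$ about the $y_k$ are disjoint and have a common measure $v>0$, so the process stops. The final path $\gamma$ traverses each $e_k$ twice, and every point of the sphere is within $\delta$ of some $y_k$.

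We check the hypothesis of Proposition \ref{varProp}. By scaling it is enough to take $f\in V$ with $\|f\|_1=1$, so that $\delta\|f^*\|_1\leq1/4$ by Lemma \ref{gradLem}. Let $m=\max(f\circ\gamma)$. Comparing any $x$ with a nearest $y_k$ gives $f(x)\leq m+\delta f^*(x)$. As $f$ has mean zero,
$$
\frac12=\int\max(f,0)\,d\mu\leq\max(m,0)+\frac14,
$$
and so $m\geq1/4$.

For each $x\in B_k$, the whole arc $e_k$ lies within $3\delta/2<r$ of $x$, so the variation of $f$ along $e_k$ is at most $\delta f^*(x)$. Averaging over $B_k$ and summing over $k$,
$$
\var(f\circ\gamma)\leq2\sum_{k\geq 2}\frac{\delta}{v}\int_{B_k}f^*\,d\mu\leq\frac1{2v}\leq\frac{2m}{v}.
$$
Proposition \ref{varProp} therefore gives a design of every size $N\geq1/v$.

Finally, put $c=\delta/(2\pi)=(8\pi d(d+1)n)^{-1}$. Concavity gives $\sin(c\theta)\geq c\sin\theta$ on $[0,\pi]$, so
$$
v=\frac{\int_0^{c\pi}\sin^{d-1}\theta\,d\theta}{\int_0^\pi\sin^{d-1}\theta\,d\theta}
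=\frac{c\int_0^{\pi}\sin^{d-1}(c\theta)\,d\theta}{\int_0^\pi\sin^{d-1}\theta\,d\theta}\geq c^d.
$$
Thus $1/v\leq(8\pi d(d+1)n)^d$, as required.
\end{proof}

\end{document}
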